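\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}

\title{Random walk on random walks:\\ a short proof of ballisticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two ballisticity theorems of Blondel, Hil\'ario, dos Santos,
Sidoravicius and Teixeira for a walker driven by a Poisson system of independent random walks
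on $\Z$. The walker moves to the right in a permeable system of low density, and to the left in
a nearly impermeable system of any density. In place of renormalization and decoupling, we use
one estimate on the conditional mean of the particle density around the walker, followed by
Azuma's inequality. The proof yields stretched exponential bounds and, at low density, any
speed below the drift on empty sites.
\end{abstract}

%======================================================================
\section{Introduction and main results}

This note revisits the article \cite{low} of Blondel, Hil\'ario, dos Santos, Sidoravicius and
Teixeira, who showed that a walker driven by a cloud of independent particles is ballistic in
two perturbative regimes. Since particles are conserved, the environment mixes slowly. In
\cite{low} this is overcome by the renormalization scheme of \cite{high}, which rests on a
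sprinkled decoupling inequality and is started by two delicate finite-scale estimates. We
prove the same theorems, in a stronger form, without these tools. Earlier work is discussed in
Section~\ref{ss:lit}.

We begin with the environment. Fix $\rho>0$ and $q_0\in[0,1)$. At time $0$, the sites of $\Z$
carry i.i.d.\ Poisson($\rho$) numbers of \emph{particles}. These move independently in discrete
time, with steps equal to $0$ with probability $q_0$ and to each of $\pm1$ with probability
$(1-q_0)/2$. Write $N(x,t)$ for the number of particles at site $x$ at time $t$.

The \emph{walker} $X$ has two parameters $p_\circ,p_\bullet\in[0,1]$ and starts from $X_0=0$.
Given $N$, its step at time $t$ is $+1$ with probability
\[
p_\circ \ \text{ if } N(X_t,t)=0, \qquad\qquad p_\bullet \ \text{ if } N(X_t,t)\ge1,
\]
and is $-1$ otherwise. The local drifts are $v_\circ:=2p_\circ-1$ and
$v_\bullet:=2p_\bullet-1$, and $\P=\P^\rho$ is the joint law of particles and walker. As in
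\cite{low}, the system is called \emph{permeable} if $p_\bullet\vee q_0>0$ and
\emph{impermeable} otherwise.

\begin{definition}[Strong ballisticity]
Let $v_\star\neq0$ have sign $\sigma\in\{-1,+1\}$. The walker is \emph{strongly ballistic with
speed $v_\star$} if there are $c_1,c_2\in(0,\infty)$ such that
\begin{equation}\label{e:BAL}
\P\big(\exists\,n\in\N\colon\ \sigma X_n<|v_\star|n-L\big)\le c_1\exp\{-c_2L^{1/5}\}
\qquad\forall\,L\in\N.
\end{equation}
\end{definition}

The ballisticity condition of \cite{low} is \eqref{e:BAL} with $(\log L)^\gamma$, $\gamma>1$, in
place of $L^{1/5}$. Thus \eqref{e:BAL} implies it for every $\gamma$.

The main theorem concerns permeable systems at low density.

\begin{theorem}\label{t:perm}
Assume $v_\circ>0$ and $p_\bullet\vee q_0>0$. For every $v_\star\in(0,v_\circ)$ there is
$\rho_\star=\rho_\star(p_\circ,p_\bullet,q_0,v_\star)>0$ such that \eqref{e:BAL} holds for all
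$\rho\le\rho_\star$.
\end{theorem}

The same method shows that, close to the impermeable case, the walker goes the other way.

\begin{theorem}\label{t:imperm}
Assume $q_0=0$. For every $\rho>0$ there are $v_\star=v_\star(\rho)<0$ and
$p_\star=p_\star(\rho)\in(0,1)$ such that \eqref{e:BAL} holds for all $p_\circ\in[0,1]$ and
$p_\bullet\le p_\star$.
\end{theorem}

We add some comments on the statements and on the proof.

\medskip\noindent{\bf 1.}
Theorem~\ref{t:perm} with $v_\star=v_\circ/2$ contains the first ballisticity theorem of
\cite{low}, and Theorem~\ref{t:imperm} contains the second. That $v_\star$ can be taken
arbitrarily close to $v_\circ$ even when $p_\bullet=0$ was expected, but left open, in the third
remark of the introduction of \cite{low}. We have not tried to optimize the exponent $1/5$.

\medskip\noindent{\bf 2.}
The proof follows the \emph{forecast} of the density, that is, the conditional mean of $N(x,t)$
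given the past up to time $t-s$. As the lag $s$ decreases, the forecasts form a martingale.
Halving the lag is very unlikely to change a forecast by much, while the walker has only $O(s)$
sites to choose from. So the forecasts near the walker stay close to $\rho$, down to a fixed
large lag. At low density this leaves at most eight particles around the walker most of the
time, and in a permeable system a bounded number of particles does not affect its speed.

\medskip\noindent{\bf 3.}
No result from \cite{high,low} is used, and neither is any monotonicity of the walker. Besides
textbook facts on random walks, we only need the Azuma--Hoeffding inequality \cite{Az,Ho}: if
$D_1,\dots,D_k$ are martingale differences with $|D_i|\le2$, then
\begin{equation}\label{e:azuma}
\P(D_1+\dots+D_k\le-\delta k)\le e^{-\delta^2k/8}\qquad\forall\,\delta>0.
\end{equation}

\medskip\noindent{\bf 4.}
A separate theorem of \cite{low} takes ballisticity and an ellipticity condition as hypotheses,
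and derives from them a law of large numbers, a central limit theorem and large deviation
bounds. We do not reprove that implication.

\medskip
Section~\ref{s:constr} sets up the forecasts. In Section~\ref{s:chain} we reduce
Theorems~\ref{t:perm}--\ref{t:imperm} to two estimates on the mean displacement of the walker
over a fixed time. These are proved in Section~\ref{s:drift}.

\subsection{Connections to the literature}\label{ss:lit}

The model was studied at high density in \cite{HKS,RWRW,high}. Laws of large numbers outside
perturbative regimes were obtained in \cite{HKT} and, for particles with a drift, in \cite{CP}.
The latter paper builds on the finite-range approximations of \cite{CKR} and also gives
stretched exponential ballisticity bounds. It compares dyadic time scales through couplings
that use sprinkling and monotonicity.

The idea of passing control of the density from coarse to fine scales along a path is due to
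Kesten and Sidoravicius \cite{KS03,KS05}, and was applied to walkers in \cite{HKS,dS}. The
closest precedent for our Lemma~\ref{l:chain} is the ``dissipation of traps'' of Huveneers and
Simenhaus \cite{HS} for the exclusion process. They compare box averages with their
conditional means by the exponential moment bound of Lemma~\ref{l:conc}, with a tolerance that
depends on the scale. They then use regularity of the heat kernel and an induction over scales
for the displacement. Our simplification is to track the conditional mean itself. The tower
property then links the scales, and the displacement has to be estimated at one scale only.

Two ideas in Section~\ref{s:drift} come from \cite{low}: low density is reduced to a problem
with few particles, and non-lazy particles block the walker. The gain from having two blocking
particles is the mechanism that drives the infection front in \cite{KS05}. The splitting into
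residue classes in Section~\ref{ss:crit} goes back to Hoeffding \cite{Ho}.

%======================================================================
\section{Construction}\label{s:constr}

Let $U_0,U_1,\dots$ be i.i.d.\ uniform variables on $[0,1]$, independent of the particles. The
walker steps to the right at time $t$ when $U_t$ is smaller than the relevant parameter,
$p_\circ$ or $p_\bullet$. Let $\F_t$ be generated by the particles' paths up to time $t$ and by
$U_0,\dots,U_{t-1}$. Then $X_t$ is $\F_t$-measurable and, given $\F_t$, the particles move on as
independent random walks. Under $\P$, the variables $N(x,t)$, $x\in\Z$, are i.i.d.\
Poisson($\rho$) for each $t$.

We write $\P_\eta$ for the law of the model started from a finite configuration $\eta$, with
$X_0=0$. A particle at distance more than $r+r$ from the walker cannot meet it within $r$ steps.
Hence, by the Markov property,
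\begin{equation}\label{e:local}
\E[X_{t+r}-X_t\mid\F_t]=\E_\eta[X_r],
\qquad\text{where }\eta(x)=N(X_t+x,t)\ind_{\{|x|\le2r\}},
\end{equation}
and the same identity holds for the model started from a finite configuration.

Let $g_s(x)$ be the probability that a particle is displaced by $x$ in $s$ steps. By the local
central limit theorem, there is $c_0=c_0(q_0)$ such that
\begin{equation}\label{e:heat}
g_s(x)\le c_0s^{-1/2}\qquad\forall\,s\in\N,\ x\in\Z.
\end{equation}

A \emph{lag} is one of the numbers $2,4,8,\dots$. For a lag $s\le t$, define the \emph{forecast}
\[
M_s(x,t):=\E[N(x,t)\mid\F_{t-s}]=\sum_{y\in\Z}g_s(x-y)N(y,t-s)
\]
and the event that all forecasts near the walker are close to $\rho$,
\begin{equation}\label{e:R}
R_s(t):=\Big\{|M_s(x,t)-\rho|\le s^{-1/8}\ \text{ for all $x$ with }|x-X_{t-s}|\le2s\Big\}
\in\F_{t-s}.
\end{equation}

We will use the following form of Bernstein's inequality.

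\begin{lemma}\label{l:conc}
Let $f\colon\Z\to[0,h]$ have finite support, and put $F=\sum_yf(y)N(y,t)$. Let $Q$ be either
$\P$ or $\P(\,\cdot\mid\F_u)$ with $u\le t$, and let $\mu=E_Q[F]$. If $\mu\le m$ and
$0<a\le m$, then
\[
Q(|F-\mu|\ge a)\le2\exp\Big\{-\frac{a^2}{4mh}\Big\}.
\]
\end{lemma}

\begin{proof}
We claim that
\[
\log E_Q\big[e^{\lambda(F-\mu)}\big]\le
\sum_yE_Q[N(y,t)]\,\big(e^{\lambda f(y)}-1-\lambda f(y)\big).
\]
For $Q=\P$ this is an identity for independent Poisson variables. Given $\F_u$, the variable $F$
is a finite sum of independent terms, one per particle, and the claim follows by applying
$\log z\le z-1$ to the exponential moment of each term. As $e^z-1-z\le z^2$ for $|z|\le1$, the
right-hand side is at most $\lambda^2hm$ when $|\lambda|h\le1$. Now use Markov's inequality with
$\lambda=\pm a/(2mh)$.
\end{proof}

%======================================================================
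\section{Chaining: proof of Theorems~\ref{t:perm}--\ref{t:imperm}}\label{s:chain}

Given a sign $\sigma\in\{-1,+1\}$ and $\ell\in\N$, set
\[
Z_t:=\sigma\,\frac{X_{t+\ell}-X_t}{\ell}\in[-1,1].
\]
For a lag $s$ and $v\in(0,1]$, consider the \emph{drift condition}
\begin{equation}\label{e:D}
\E[Z_t\mid\F_{t-s}]\ge v\quad\text{a.s.\ on }R_s(t),\qquad\text{for all }t\ge s.
\end{equation}
It involves only $s+\ell$ steps of the dynamics. The next two propositions, proved in
Section~\ref{s:drift}, verify it in our two regimes.

\begin{proposition}\label{p:perm}
Assume $p_\bullet\vee q_0>0$ and $0<v<v_\circ$. There are $\ell$ and $s_0$, depending only on
$p_\circ,p_\bullet,q_0,v$, such that \eqref{e:D} holds with $\sigma=+1$ for every lag $s\ge s_0$
and every $\rho\le s^{-1/8}$.
\end{proposition}

\begin{proposition}\label{p:imperm}
Assume $q_0=0$. There is $s_0=s_0(\rho)$ such that, for every lag $s\ge s_0$, every $p_\circ$ and
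every $p_\bullet\le1/(2500s^3)$, condition \eqref{e:D} holds with $\sigma=-1$, $\ell=25s^2$ and
$v=1/(100s)$.
\end{proposition}

The passage from \eqref{e:D} to ballisticity is the same in both regimes.

\begin{proposition}\label{p:crit}
There is $c>0$, depending only on $q_0$ and $\rho\vee1$, with the following property. Put
\begin{equation}\label{e:eps}
\varepsilon_s:=c^{-1}\exp\{-c\,s^{1/4}\}.
\end{equation}
If \eqref{e:D} holds, then \eqref{e:BAL} holds for every $v_\star$ of sign $\sigma$ with
$0<|v_\star|<v-2\varepsilon_s$.
\end{proposition}

Before proving this, we deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{t:perm}]
Fix $v\in(v_\star,v_\circ)$ and take $\ell,s_0$ from Proposition~\ref{p:perm}. The numbers
$\varepsilon_s$ are the same for all $\rho\le1$. Choose a lag $s\ge s_0$ with
$2\varepsilon_s<v-v_\star$, set $\rho_\star:=s^{-1/8}$ and apply Proposition~\ref{p:crit}.
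\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:imperm}]
Choose a lag $s\ge s_0(\rho)$ with $2\varepsilon_s<1/(200s)$. By
Propositions~\ref{p:imperm} and~\ref{p:crit}, we may take $v_\star:=-1/(200s)$ and
$p_\star:=1/(2500s^3)$.
\end{proof}

\subsection{Forecasts along the path}

The following lemma fixes the constant in \eqref{e:eps}. Of the walker, it uses only that it is
adapted and makes unit steps.

\begin{lemma}\label{l:chain}
There is $c>0$, depending only on $q_0$ and $\rho\vee1$, such that, for all lags $s\le b$ and
all $t\ge b$,
\begin{align}
\P\big(R_s(t)^c\mid\F_{t-b}\big)&\le\varepsilon_s\quad\text{a.s.\ on }R_b(t),\label{e:chain}\\
\P\big(R_b(t)^c\big)&\le t\,\varepsilon_b.\label{e:top}
\end{align}
\end{lemma}

\begin{proof}
Put $m:=2(\rho\vee1)$ and $c':=(1-2^{-1/8})^2/(4mc_0)$. Let $u$ be a lag with $2u\le t$.
Condition on $\F_{t-2u}$ and suppose that $R_{2u}(t)$ occurs. Every site $x$ tested by $R_u(t)$
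is one of the $6u+1$ sites with $|x-X_{t-2u}|\le3u$. Each of these is tested by $R_{2u}(t)$, so
\[
\E[M_u(x,t)\mid\F_{t-2u}]=M_{2u}(x,t)\in\big[\rho-(2u)^{-1/8},\,\rho+(2u)^{-1/8}\big].
\]
Thus, for $R_u(t)$ to fail, one of these $6u+1$ variables $M_u(x,t)$ must deviate from its
conditional mean by more than $a:=(1-2^{-1/8})u^{-1/8}$. Apply Lemma~\ref{l:conc} at time $t-u$,
with $f=g_u(x-\cdot)$ and $h=c_0u^{-1/2}$. A union bound gives
\begin{equation}\label{e:step}
\P\big(R_{2u}(t)\setminus R_u(t)\mid\F_{t-2u}\big)\le2(6u+1)\exp\{-c'u^{1/4}\}.
\end{equation}

If $R_b(t)$ occurs and $R_s(t)$ does not, then $R_{2u}(t)\setminus R_u(t)$ occurs for some lag
$u$ with $s\le u\le b/2$. For such $u$ we have $\F_{t-b}\subset\F_{t-2u}$. So \eqref{e:chain}
follows by summing \eqref{e:step} over all lags $u\ge s$ and taking $c$ small enough.

The sites tested by $R_b(t)$ lie in $[-2t,2t]$, and $\E[M_b(x,t)]=\rho$. Lemma~\ref{l:conc} with
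$Q=\P$ and $a=b^{-1/8}$ gives $\P(R_b(t)^c)\le2(4t+1)\exp\{-c'b^{1/4}\}$. This is at most
$t\varepsilon_b$ if $c$ is small enough.
\end{proof}

\subsection{Proof of Proposition~\ref{p:crit}}\label{ss:crit}

Put $w:=v-2\varepsilon_s$ and $\delta:=(w-|v_\star|)/2>0$. Given $n$, let $b$ be the lag in
$[n^{4/5},2n^{4/5})$. We take $n$ so large that $b\ge s\vee\ell$ and $6b\le\delta n$. Set
\[
k:=\lceil n/(2b)\rceil,\qquad T:=b+2bk,\qquad I:=[b,T)\cap\Z,
\]
so that $|I|=2bk\ge n$ and $n\le T\le n+3b$.

By \eqref{e:D}, we have $\E[Z_t\mid\F_{t-s}]\ge v-2\cdot\ind_{R_s(t)^c}$. Together with
\eqref{e:chain}, this gives, for $t\in I$,
\begin{equation}\label{e:mean}
\E[Z_t\mid\F_{t-b}]\ge w\quad\text{a.s.\ on }R_b(t).
\end{equation}
By \eqref{e:top}, all the events $R_b(t)$, $t\in I$, occur except with probability at most
$T^2\varepsilon_b$.

Next let $D_t:=Z_t-\E[Z_t\mid\F_{t-b}]$. Since $\ell\le b$, this variable is
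$\F_{t+b}$-measurable. Hence, as $t$ runs through a residue class of $I$ modulo $2b$, the $D_t$
form $k$ martingale differences bounded by $2$. Applying \eqref{e:azuma} to each class, we get
$\sum_{t\in I}D_t\ge-\delta|I|$ except with probability at most $2b\,e^{-\delta^2k/8}$.

Outside these two exceptional events, \eqref{e:mean} yields
\[
\sum_{t\in I}Z_t\ge(w-\delta)|I|\ge(|v_\star|+\delta)\,n.
\]
On the other hand, the sum telescopes. For $0\le j<\ell$ we have $|X_{T+j}-X_n|\le4b$ and
$|X_{b+j}|\le2b$, so
\[
\sum_{t\in I}Z_t=\frac{\sigma}{\ell}\sum_{j=0}^{\ell-1}(X_{T+j}-X_{b+j})
\le\sigma X_n+6b\le\sigma X_n+\delta n.
\]
Since $b^{1/4}\ge n^{1/5}$ and $k\ge n^{1/5}/4$, we conclude that, for some $c_3>0$ and all
large $n$,
\begin{equation}\label{e:fixedn}
\P(\sigma X_n<|v_\star|n)\le T^2\varepsilon_b+2b\,e^{-\delta^2k/8}\le\exp\{-c_3n^{1/5}\}.
\end{equation}
Finally, $|X_n|\le n$ and $|v_\star|\le1$, so $\sigma X_n<|v_\star|n-L$ is possible only if
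$n>L/2$. Summing \eqref{e:fixedn} over such $n$ proves \eqref{e:BAL} for large $L$, and hence
for all $L$ after increasing $c_1$. \qed

%======================================================================
\section{Local drift: proof of Propositions~\ref{p:perm}--\ref{p:imperm}}\label{s:drift}

In each regime, we first estimate the mean displacement from a suitable configuration. We then
check that, on $R_s(t)$, the walker is likely to see such a configuration at time $t$.

\subsection{Permeable systems}

Here we assume $v_\circ>0$ and $p_\bullet\vee q_0>0$. Permeability enters only through the
following fact about a single particle.

\begin{lemma}\label{l:one}
There is $K<\infty$ such that $\E_\eta[X_r]\ge v_\circ r-K$ for all $r\in\N$ and all $\eta$ with
at most one particle.
\end{lemma}

\begin{proof}
With no particle, $\E_\eta[X_r]=v_\circ r$. With one particle $S$, the difference $Y=X-S$ is a
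Markov chain. Away from $0$, it moves as a random walk whose steps have mean $v_\circ>0$. Such a
walk tends to $+\infty$, so with positive probability it never goes below its starting point.

Started from $0$, the chain has a positive chance to reach $\{1,2\}$ before returning to $0$.
Indeed, if $p_\bullet>0$, the walker may step right while the particle steps left, giving
$Y_1=2$. If $p_\bullet=0$, then $q_0>0$. The walker steps left while the particle may rest, and
the two may then swap places, giving $Y_1=-1$ and $Y_2=1$.

Hence $Y$ started from $0$ never returns with some probability $\theta>0$. From any starting
point, its expected number of visits to $0$ is therefore at most $1/\theta$. The walker's drift
is $v_\circ$ when $Y\ne0$ and at least $v_\circ-2$ when $Y=0$, so we may take $K=2/\theta$.
\end{proof}

Finitely many particles soon spread out, and the walker then meets them one at a time.

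\begin{lemma}\label{l:eight}
For every $\delta>0$ there is $\ell\in\N$ such that $\E_\eta[X_\ell]\ge(v_\circ-\delta)\ell$ for
all $\eta$ with at most eight particles.
\end{lemma}

\begin{proof}
Fix $r\in\N$ with $K/r\le\delta/2$. Let $B_j$ be the event that, at time $jr$, some two
particles are within distance $4r$ of each other. By \eqref{e:heat}, for $j\ge1$,
\[
\P_\eta(B_j)\le\binom82(8r+1)\,c_0\,(jr)^{-1/2},
\]
which tends to $0$ as $j\to\infty$, uniformly in $\eta$. Outside $B_j$, at most one particle is
within distance $2r$ of $X_{jr}$ at time $jr$. So \eqref{e:local} and Lemma~\ref{l:one} give
\[
\E_\eta[X_{(j+1)r}-X_{jr}]\ge v_\circ r-K-2r\,\P_\eta(B_j).
\]
Summing over $0\le j<J$, we obtain
\[
\frac{\E_\eta[X_{Jr}]}{Jr}\ge v_\circ-\frac\delta2-\frac2J\sum_{j=0}^{J-1}\P_\eta(B_j).
\]
Take $\ell=Jr$ with $J$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:perm}]
Put $\delta:=(v_\circ-v)/2$ and take $\ell$ from Lemma~\ref{l:eight}. Let $B$ be the event that,
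at time $t$, at least nine particles are within distance $2\ell$ of $X_t$. By \eqref{e:local},
\begin{equation}\label{e:Bperm}
\E[Z_t\mid\F_t]\ge v_\circ-\delta-2\cdot\ind_B.
\end{equation}

Let $s\ge2\ell$ be a lag and $\rho\le s^{-1/8}$. Condition on $\F_{t-s}$ and suppose that
$R_s(t)$ occurs. The position $X_t$ is one of the $2s+1$ sites $x$ with $|x-X_{t-s}|\le s$. For
each such $x$, the number of particles in $[x-2\ell,x+2\ell]$ at time $t$ is a sum of
independent Bernoulli variables. By \eqref{e:R}, its mean is
\[
\mu=\sum_{|y-x|\le2\ell}M_s(y,t)\le(8\ell+2)\,s^{-1/8}.
\]
A union bound over sets of nine particles shows that this number is at least nine with
probability at most $\mu^9$. Therefore
\[
\P(B\mid\F_{t-s})\le(2s+1)(8\ell+2)^9s^{-9/8}\quad\text{on }R_s(t).
\]
The right-hand side is at most $\delta/2$ once $s$ exceeds some $s_0(\ell,\delta)$. Then
\eqref{e:Bperm} gives $\E[Z_t\mid\F_{t-s}]\ge v_\circ-2\delta=v$ on $R_s(t)$.
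\end{proof}

\subsection{Nearly impermeable systems}

Here we assume $q_0=0$. A particle at an even distance to the right of the walker acts as a
barrier, and the minimum of two such barriers moves to the left on average.

\begin{lemma}\label{l:two}
Let $s$ be a lag, $\ell=25s^2$ and $p_\bullet\le1/(2500s^3)$. If $\eta$ has at least two
particles in $\{0,2,4,\dots,s\}$, then $\E_\eta[X_\ell]\le-s/2$.
\end{lemma}

\begin{proof}
Let $W_1,W_2$ be the displacements of two such particles after $\ell$ steps. Let $A$ be the event
that one of the first $\ell$ steps of the walker goes to the right from an occupied site. Then
$\P_\eta(A)\le\ell p_\bullet$.

Each of the two particles stays at an even distance from the walker. So the walker can overtake
it only by stepping right from the site of that particle. Thus $X_\ell\le s+W_1\wedge W_2$
outside $A$, while $X_\ell\le2\ell+W_1\wedge W_2$ always. With $V:=W_1-W_2$, this gives
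\[
\E_\eta[X_\ell]\le s+\E_\eta[W_1\wedge W_2]+2\ell^2p_\bullet
\le s-\tfrac12\E_\eta|V|+\tfrac12s.
\]
As $V$ is a sum of $2\ell$ independent fair signs, $\E_\eta[V^2]=2\ell$ and
$\E_\eta[V^4]\le3(2\ell)^2$. By H\"older's inequality,
$\E_\eta|V|\ge\E_\eta[V^2]^{3/2}\,\E_\eta[V^4]^{-1/2}\ge\sqrt{2\ell/3}\ge4s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:imperm}]
Let $B$ be the event that, at time $t$, fewer than two particles are in $X_t+\{0,2,\dots,s\}$.
Recall that $\sigma=-1$ and $\ell=25s^2$. By \eqref{e:local} and Lemma~\ref{l:two},
\begin{equation}\label{e:Bimperm}
\E[Z_t\mid\F_t]\ge\frac1{50s}-2\cdot\ind_B.
\end{equation}

Take $s$ so large that $s^{-1/8}\le\rho/2$ and $\rho s\ge8$. Condition on $\F_{t-s}$ and suppose
that $R_s(t)$ occurs. For each $x$ with $|x-X_{t-s}|\le s$, the number of particles in
$x+\{0,2,\dots,s\}$ at time $t$ has mean $\mu\ge\rho s/4\ge2$, by \eqref{e:R}. By
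Lemma~\ref{l:conc} with $h=1$, $m=\mu$ and $a=\mu/2$, this number is less than two with
probability at most $2e^{-\mu/16}$. Therefore
\[
\P(B\mid\F_{t-s})\le2(2s+1)\,e^{-\rho s/64}\quad\text{on }R_s(t).
\]
The right-hand side is at most $1/(200s)$ once $s$ exceeds some $s_0(\rho)$. Then
\eqref{e:Bimperm} gives $\E[Z_t\mid\F_{t-s}]\ge1/(100s)$ on $R_s(t)$.
\end{proof}

%======================================================================
\end{document}
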